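# Random pinning without a threshold: exact recovery of the non-Debye excitations of a glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cumulative density of states $F(\omega)$ of a glass in which each particle of an energy minimum is, with probability $p$, frozen or held by a harmonic trap. For any stable dynamical matrix, in any dimension and at any size, we bound $F$ by the one-particle response of the unpinned glass. There is no threshold in $p$. If that response has the statistics associated with the $\omega^4$ law, then freezing gives $F=O(\omega^5)$, and traps tuned to the frequency give $F\asymp\omega^5$, for every $0<p<1$. In the dilute limit, the trapped spectrum equals the spectrum of localized excitations of the *unpinned* glass, prefactor included, whether or not these hybridize with phonons. The finite stiffness matters: in an explicit solid, freezing any fixed fraction of the particles erases the quartic tail.

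*glasses | random pinning | non-Debye law | quasilocalized excitations*

**Significance.** In a large glass, soft localized excitations are outnumbered by sound waves and mix with them. Random pinning was proposed as a way to remove the sound waves, but it also perturbs the excitations one wants to count. We prove that weak, dilute traps remove the sound waves from the low-frequency spectrum and leave the number of localized excitations unchanged. Counting the eigenvalues of a pinned matrix therefore gives the non-Debye spectrum of the original glass, with no subtraction and no inspection of eigenvectors.

---

The soft vibrations of a glass control much of its low-temperature and plastic behavior. In a $d$-dimensional crystal the soft vibrations are phonons, with density of states $D(\omega)\sim\omega^{d-1}$. Amorphous solids also have quasilocalized excitations, for which soft-potential arguments give $D(\omega)\simeq A_g\omega^4$ (1, 2). Simulations support this law (3, 4), although its universality is still debated (5).

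These excitations are hard to count, because in a large sample they hybridize with phonons and cease to be normal modes (6). Nonlinear modes (7), an auxiliary potential acting as a high-pass filter (8), and a bond-space operator (9) have been used to disentangle them. One can also subtract Debye's law from the total spectrum (10), but the remainder includes a contribution from phonon dispersion (11). To our knowledge, none of these procedures has been proved to give the correct count in the thermodynamic limit.

Angelani, Paoluzzi, Parisi and Ruocco (12) proposed random pinning as a probe. They froze a fraction $p$ of a hot liquid, minimized the energy, and fitted $D(\omega)\sim\omega^{\delta(p)}$. The exponent rose from 2 to 4, with a threshold $p_{th}\approx0.47$. Later simulations found $\omega^4$ in pinned ideal glasses (13) and, in two dimensions, already at $p=0.03$ (14). Pinned jammed packings have also been studied (15). This work leaves two questions open. Is any minimal fraction of pins needed? And are the surviving modes those of the unpinned glass?

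In this paper we answer both for pins placed *at the energy minimum*. This is the protocol of Ref. 12 applied to an inherent structure instead of a hot liquid, so the pins probe a given glass and do not prepare a new one. We also let the pins have a finite stiffness, as optical traps do. No minimal fraction is needed. The surviving modes reproduce the count of the unpinned glass when the traps are weak and dilute, but in general not when particles are frozen.

The proofs use a matrix concentration inequality (16) in the way that is standard for column sampling of kernel matrices (17, 18). Our "softness" is a block version of the ridge leverage score of Ref. 18. The usual guarantees for uniform sampling depend on the *largest* score, which is of order one in a large glass with soft spots. Classical Lifshitz-tail estimates (19) start from a periodic background. We need instead a mode count that depends on the whole distribution of scores and holds for an arbitrary background.

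## Results

Let $H\succeq0$ be the $dN\times dN$ dynamical matrix of $N$ particles at an energy minimum. The interactions, the prestress and the preparation are arbitrary. Each particle is put in the pinned set $S$ independently with probability $p\in(0,1)$, and

$$H_S=H+\kappa P_S ,$$

where $P_S$ projects on the coordinates of the particles in $S$. Frozen particles correspond to $\kappa=\infty$, meaning that $H$ is restricted to displacements that vanish on $S$. Let $F_{p,\kappa}(\omega)$ be the mean number of eigenvalues of $H_S$ not exceeding $\omega^2$, divided by $dN$. A tail $F\sim\omega^\alpha$ corresponds to $\delta=\alpha-1$.

We describe the unpinned glass by the *softness* of each particle and by its moments,

$$s_i(\omega)=\omega^2\big\|[(H+\omega^2)^{-1}]_{ii}\big\|\in(0,1],\qquad m_q(\omega)=\langle s_i(\omega)^q\rangle . \tag{1}$$

The norm is the largest eigenvalue of the $d\times d$ block, and the brackets average over particles and samples. Thus $s_i$ measures the response to a force on particle $i$ alone. Related monopole responses were recently used to reconstruct the spectrum of a mean-field model without phonons (20).

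**Theorem 1.** *Let $0<b<1$ and $\omega^2=(1-b)p\kappa$, and evaluate $s_i$ at the frequency $\sqrt{bp\kappa}$. For every $H$ and every $N$,*

$$\frac{1-p}{d}\,\big\langle s_i\,(s_i-b)_+\big\rangle\;\le\;F_{p,\kappa}(\omega)\;\le\;\Big\langle \exp\Big(1-\frac b4\sqrt{p/s_i}\Big)\Big\rangle . \tag{2}$$

*Moreover, for all $q>0$, $\omega>0$ and $\kappa\ge2\omega^2/p$, including $\kappa=\infty$,*

$$F_{p,\kappa}(\omega)\le C_q\,p^{-q}\,m_q(\omega), \tag{3}$$

*where $C_q$ depends only on $q$.*

The freedom to choose $q$ is what removes the phonons. In three dimensions they contribute $O(\omega^2)$ to each $s_i$, and hence only $O(\omega^{2q})$ to $m_q$. A localized excitation below $\omega$ gives a few particles a softness of order one, and so appears in every moment.

From now on, statements about $\omega\to0$ are made after $N\to\infty$. We use two conditions on the unpinned glass at small $\omega$:

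- **(U)** $m_q(\omega)\le C\omega^\alpha$ for some $q>0$.
- **(L)** For some $\theta>0$, a fraction at least $c\,\omega^\alpha$ of the particles have $s_i(\omega)\ge\theta$.

With $\alpha=5$ they express the quartic law in terms of single particles (see Proposition 2). They assume nothing about the shape, independence or interactions of the soft spots.

**Corollary 1 (no threshold).** *Assume (U). For every $p\in(0,1)$ and every fixed $\kappa\in(0,\infty]$, one has $F_{p,\kappa}(\omega)=O(\omega^\alpha)$. If (L) also holds and the traps are tuned so that $\omega^2=(1-\theta/2)p\kappa$, then $F_{p,\kappa}(\omega)\asymp\omega^\alpha$ for every $p\in(0,1)$.*

The first claim is Eq. 3, and the second is Eq. 2 with $b=\theta/2$. For $\alpha=5$, no exponent $2\le\delta<4$ survives at low frequency at any $p>0$.

To go from exponents to prefactors, we need a count of localized excitations that refers neither to pins nor to eigenvectors. Fix $M\ge1$ and $0<\varepsilon<1$. Let $n_{M,\varepsilon}(\omega)$ be the largest $n$ for which there are orthonormal displacement fields $\psi_1,\dots,\psi_n$ and a set $T$ of at most $Mn$ particles such that

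$$u\cdot Hu\le\omega^2|u|^2\ \text{ on their span},\qquad \sum_{k=1}^n|P_{T^c}\psi_k|^2\le\varepsilon n . \tag{4}$$

These are $n$ independent motions below $\omega$ that occupy $M$ particles each on average, apart from a fraction $\varepsilon$ of their weight. Let $F^{\rm loc}_{M,\varepsilon}$ be the mean of $n_{M,\varepsilon}/dN$.

Any family of normal modes below $\omega$, each with all but $\varepsilon$ of its weight on $M$ particles, satisfies Eq. 4. Hybridized excitations are counted too, because the $\psi_k$ need not be eigenvectors. Phonons alone give no count: $n_{M,\varepsilon}=0$ whenever $\max_i s_i<(1-\varepsilon)/2dM$ (see Materials and Methods).

We define the upper amplitude of the localized spectrum by

$$A^+=\lim_{\varepsilon\to0}\,\lim_{M\to\infty}\,\limsup_{\omega\to0}\;\omega^{-\alpha}F^{\rm loc}_{M,\varepsilon}(\omega), \tag{5}$$

and the lower amplitude $A^-$ in the same way with $\liminf$. The outer limits exist in $[0,\infty]$ by monotonicity. In these terms, the law $A_g\omega^4$ reads $\alpha=5$ and $A^+=A^-=A_g/5$.

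Our main result compares the pinned spectrum with this intrinsic count.

**Theorem 2.** *For every $H$, $N$, $M$ and $\varepsilon$, every finite $\kappa$, and every $0<\zeta<1$,*

$$F_{p,\kappa}(\omega)\ \ge\ \Big(1-dpM-\frac{p\kappa\,\varepsilon}{\zeta\omega^2}\Big)\,F^{\rm loc}_{M,\varepsilon}\big(\sqrt{1-\zeta}\,\omega\big). \tag{6}$$

*If $p\kappa\ge4\omega^2/\varepsilon$, then for every $q>0$,*

$$F_{p,\kappa}(\omega)\ \le\ F^{\rm loc}_{M,\varepsilon}(\omega)+\frac{C_q\,m_q(\omega)}{\sqrt M\,(p\varepsilon)^q}. \tag{7}$$

**Corollary 2 (exact recovery).** *Assume only (U), and set $\kappa=L\omega^2/p$. Then*

$$\lim_{L\to\infty}\ \lim_{p\to0}\ \limsup_{\omega\to0}\ \omega^{-\alpha}F_{p,\kappa}(\omega)=A^+ , \tag{8}$$

*and the same holds for $A^-$ with $\liminf_{\omega\to0}$. The limit in $p$ may be read as either an upper or a lower limit.*

*Suppose that $A^+=A^-=A<\infty$. For each tolerance $\gamma>0$ there is an $L$ with the following property. Given any $W>1$, for all small enough $p$ and then all small enough $\kappa$,*

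$$\big|\,\omega^{-\alpha}F_{p,\kappa}(\omega)-A\,\big|\le\gamma\qquad\text{whenever}\quad \frac{p\kappa}{WL}\le\omega^2\le\frac{p\kappa}{L}. \tag{9}$$

A single choice of $(p,\kappa)$ therefore displays the localized spectrum of the unpinned glass over as many decades as desired. Conversely, a power law observed in the limit of Eq. 8 cannot have been produced by the traps.

The phonons have moved to an edge at $\omega^2=p\kappa$.

**Proposition 1.** *Suppose that the unpinned glass obeys Debye's law $F_0(\omega)\sim A_D\omega^d$, and that (U) holds with $\alpha>d$. Fix $p$ and a ratio $\omega^2/p\kappa>1$. As $\omega\to0$,*

$$F_{p,\kappa}(\omega)\sim A_D\,(\omega^2-p\kappa)^{d/2}. \tag{10}$$

The right side has logarithmic slope $d/(1-p\kappa/\omega^2)$. A fit over a fixed frequency range above the edge thus gives an exponent that grows continuously with $p$, although to leading order it counts only phonons.

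Finally, we test the conditions on a three-dimensional solid with both phonons and quasilocalized excitations. Let $H_0$ be the Dirichlet lattice Laplacian on a cube of $N$ sites, acting on each Cartesian component. Its local compliances $\|(H_0^{-1})_{ii}\|$ are bounded by a constant $\chi_0$ independent of $N$.

For $a=1,\dots,\lfloor3NA\rfloor$, put $\lambda_a=(a/3NA)^{2/5}$. Choose disjoint balls of radii $R_a=\lambda_a^{-1/3}$ centered on sites. Their total volume is $O(AN)$, so they fit when $A$ is small and $N$ is large. Let $\psi_a$ be a unit vector supported in ball $a$, with the elastic decay $|\psi_a(i)|\asymp(1+r)^{-2}$ at distance $r$ from the center, uniformly in $a$. We define the solid through its compliance:

$$H^{-1}=H_0^{-1}+\sum_a\lambda_a^{-1}\psi_a\psi_a^{\mathsf T}. \tag{11}$$

This $H$ is not of finite range. Since $H\preceq H_0$, it has at least a Debye number of soft modes.

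**Proposition 2.** *This solid satisfies (U) and (L) with $\alpha=5$, and $A^+=A^-=A$. However, for every $p>0$ and every $k$, frozen particles give $F_{p,\infty}(\omega)=O(\omega^k)$.*

Here weak traps return $A\omega^5$, whereas freezing any fixed fraction leaves no power law. In this solid one can take $\varepsilon=O(M^{-1/3})$. Equation 6 with $M=\zeta/p$ then shows that recovery holds for $\kappa p^{4/3}\ll\omega^2\ll\kappa p$ as $\kappa\to0$.

## Summary and Discussion

We have shown that random pinning of an inherent structure works as a probe at every pinned fraction. Below the edge $\sqrt{p\kappa}$, the spectrum is controlled by the rare soft particles of the unpinned glass. For weak, dilute traps it converges to the intrinsic count of localized excitations. The exponent $\alpha$ is arbitrary throughout, so the method can test the quartic law without presupposing it.

The results have three limitations.

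- They do not derive $\alpha=5$ from a pair potential. Theorems 1 and 2 need only stability, but the power laws use (U) or (L). These conditions can be checked by linear-response calculations on unpinned samples.
- The pins must be independent of $H$. Freezing a hot liquid before the quench (12, 14) prepares a different glass, and we do not determine its exponent. Proposition 2 shows that the original quartic tail need not survive freezing, so a tail found in such a glass cannot simply be identified with that of the unpinned one.
- The constants are not optimized. The upper bounds become useful when the typical softness, of order $\omega^2$ in three dimensions, is well below $p$.

In a simulation, the protocol requires adding $\kappa$ to a random set of diagonal blocks and finding the number of nonpositive eigenvalues of $H_S-\omega^2$. No elastic moduli, eigenvectors or further minimizations are needed. For colloids, the results suggest using a few weak optical traps centered on the mean particle positions.

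## Materials and Methods

### Model

All finite-size inequalities are proved for a fixed $H$, with $\mathbb E$ the average over $S$, and are then averaged over samples. If a limit $N\to\infty$ does not exist, any fixed Banach limit may replace it, since this preserves linear inequalities.

Let $\nu(X)$ be the number of eigenvalues $\le0$ of a symmetric matrix $X$, and put $N_S=\nu(H_S-\omega^2)$. By the min–max principle, $\nu$ is nonincreasing in $X$ and satisfies $\nu(X+Y)\le\nu(X)+\nu(Y)$. Likewise, $F_{p,\kappa}$ is nonincreasing in $\kappa\in(0,\infty]$. The softness is nondecreasing in $\omega$.

For $B\succ0$, the Cauchy–Schwarz inequality gives

$$\|(B^{-1})_{ii}\|=\max_{u\ne0}\frac{|u(i)|^2}{u\cdot Bu}, \tag{12}$$

where $u(i)$ is the displacement of particle $i$. We also use the following fact. If a linear functional obeys $|\ell(u)|^2\le c|u|^2$ on a subspace, then $\sum_k|\ell(u_k)|^2\le c$ over any orthonormal basis of that subspace.

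With $B=H+\omega^2$, these two facts give $\sum_k|\psi_k(i)|^2\le2d\,s_i$ for the fields of Eq. 4. Summing over $T$ yields $(1-\varepsilon)n\le2dMn\max_is_i$. This proves the vanishing criterion stated after Eq. 4.

Our one external tool is a consequence of Lieb's concavity theorem (Ref. 16, Lemma 3.4). For independent bounded random symmetric matrices $X_i$,

$$\mathbb E\operatorname{tr}\exp\sum_iX_i\le\operatorname{tr}\exp\sum_i\log\mathbb E\,e^{X_i}. \tag{13}$$

### Counting the Pinned Modes

In the next two lemmas, $B\succ0$ and the set of particles $U$ are nonrandom, and $\chi_i=\|(B^{-1})_{ii}\|$. The first lemma says that sparse pins act like a weak spring on every particle, except on a subspace of small dimension.

**Lemma 1.** *For $t>0$, put $w_i=p/(t\chi_i+1/\kappa)$. Then*

$$\mathbb E\,\nu\Big(B+\kappa P_{S\cap U}-\sum_{i\in U}w_iP_i\Big)\le d|U|e^{-t}.$$

*Proof.* Let $Y_i=B^{-1/2}P_iB^{-1/2}$, so that $0\preceq Y_i\preceq\chi_i$. Let $\sigma_i$ be the indicator of $i\in S$. By congruence, we must count the eigenvalues $\ge1$ of

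$$X=\sum_{i\in U}(w_i-\kappa\sigma_i)Y_i .$$

Restrict all matrices to the sum of the ranges of these $Y_i$, which has dimension $d|U|$. The count is at most $e^{-t}\operatorname{tr}e^{tX}$.

We have $\log\mathbb E\,e^{t(w_i-\kappa\sigma_i)Y_i}=f_i(Y_i)$, where

$$f_i(y)=tw_iy+\log\big[1-p(1-e^{-t\kappa y})\big]\le ty\Big(w_i-\frac{p\kappa}{1+t\kappa y}\Big).$$

Here we used $\log(1-z)\le-z$ and $1-e^{-z}\ge z/(1+z)$. The right side is nonpositive for $0\le y\le\chi_i$. Equation 13 therefore gives $\mathbb E\operatorname{tr}e^{tX}\le d|U|$. ∎

The second lemma sorts the particles by compliance, in the spirit of Cwikel's dyadic proof of his bound-state estimate (21).

**Lemma 2.** *For $0<g<p\kappa$, put $x_i=(p/g-1/\kappa)/\chi_i$. Then*

$$\mathbb E\,\nu(B+\kappa P_S-gP_U)\le d\sum_{i\in U}e^{1-\sqrt{x_i}/2}.$$

*Proof.* Split $U$ into $U_0=\{x_i<4\}$ and $U_j=\{4^j\le x_i<4^{j+1}\}$ for $1\le j\le J$, with $J$ large enough to cover $U$. Then

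$$B+\kappa P_S-gP_U\succeq\big[2^{-J}B-gP_{U_0}\big]+\sum_{j=1}^J\big[2^{-j}B+\kappa P_{S\cap U_j}-gP_{U_j}\big].$$

The first bracket has $\nu\le d|U_0|$, and $e^{1-\sqrt{x_i}/2}>1$ on $U_0$.

For the $j$th bracket, apply Lemma 1 to $2^{-j}B$ with $t=2^j$. On $U_j$ the springs are $w_i=p/(4^j\chi_i+1/\kappa)\ge g$. The mean count is thus at most $d|U_j|e^{-2^j}$, and $2^j>\sqrt{x_i}/2$ there. Subadditivity of $\nu$ completes the proof. ∎

*Proof of Theorem 1.* For the upper bound, take $\eta=bp\kappa/2$, $B=H+\eta$ and $g=\omega^2+\eta=(1-b/2)p\kappa$. Let $U$ contain all particles. Then $p/g-1/\kappa\ge b/2\kappa$, and $\chi_i\le s_i/\eta$ by monotonicity of the softness. Hence $x_i\ge b^2p/4s_i$, and Lemma 2 gives the right side of Eq. 2.

Equation 3 follows by setting $b=1/2$, using monotonicity in $\kappa$, and noting that $z^qe^{-\sqrt z/8}$ is bounded for $z>0$.

For the lower bound, put $\lambda=bp\kappa$ and $R=\lambda(H+\lambda)^{-1}$. Choose a unit vector $e_i$ supported on particle $i$ with $e_i\cdot Re_i=s_i$, and set $v_i=Re_i$. Then

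$$v_i\cdot(H+\lambda)v_i=\lambda s_i,\qquad |P_iv_i|^2\ge s_i^2 .$$

Since $\omega^2=p\kappa-\lambda$,

$$\mathbb E\big[v_i\cdot(\omega^2-H_S)v_i\ \big|\ i\notin S\big]=p\kappa|P_iv_i|^2-\lambda s_i\ge p\kappa\,s_i(s_i-b).$$

Let $\rho$ be the sum of $v_iv_i^{\mathsf T}$ over the unpinned particles with $s_i>b$. The $e_i$ are orthonormal, so $0\preceq\rho\preceq R^2\preceq1$. Therefore

$$\operatorname{tr}\rho(\omega^2-H_S)\le\operatorname{tr}(\omega^2-H_S)_+\le\omega^2N_S .$$

Taking expectations and using $\omega^2<p\kappa$ gives $\mathbb EN_S\ge(1-p)\sum_is_i(s_i-b)_+$. ∎

### Recovery of the Localized Spectrum

*Proof of Eq. 6.* Let $V$ be the span of an optimal family in Eq. 4 at frequency $\sqrt{1-\zeta}\,\omega$, with dimension $n$ and set $T$.

Requiring $u\in V$ to vanish on $S\cap T$ removes at most $d|S\cap T|$ dimensions. The mean of this number is at most $dpMn$.

The compression of $\kappa P_{S\setminus T}$ to $V$ has mean trace at most $p\kappa\varepsilon n$. On average it therefore has at most $p\kappa\varepsilon n/\zeta\omega^2$ eigenvalues above $\zeta\omega^2$. Require $u$ also to be orthogonal to the corresponding eigenvectors.

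On the remaining subspace, $u\cdot H_Su\le\omega^2|u|^2$. Its dimension is thus a lower bound on $N_S$. ∎

*Proof of Eq. 7.* Take $B=H+\omega^2$ and $g=2\omega^2/\varepsilon\le p\kappa/2$. Then $x_i\ge p\varepsilon/4s_i$, with $s_i=s_i(\omega)$. Put

$$y_i=\exp\Big(1-\tfrac14\sqrt{p\varepsilon/s_i}\Big),\qquad U=\{i:y_i\le1/M\},\qquad T=U^c .$$

By Lemma 2, the matrix $K=B+\kappa P_S-gP_U$ satisfies $\mathbb E\,\nu(K)\le d\sum_{i\in U}y_i$.

Let $V$ be the intersection of the positive spectral subspace of $K$ with the span of the $N_S$ lowest modes of $H_S$. Then $\dim V\ge N_S-\nu(K)$. For $u\in V$,

$$u\cdot Hu\le\omega^2|u|^2,\qquad g|P_Uu|^2\le u\cdot(H_S+\omega^2)u\le2\omega^2|u|^2 .$$

The second inequality says that $|P_{T^c}u|^2\le\varepsilon|u|^2$. So the surviving modes live on the soft particles of the unpinned glass.

If $|T|\le M\dim V$, an orthonormal basis of $V$ is admissible in Eq. 4, and $\dim V\le n_{M,\varepsilon}$. Otherwise $\dim V<|T|/M$. Combining the two cases,

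$$\mathbb EN_S\le n_{M,\varepsilon}+\frac{|T|}M+d\sum_{i\in U}y_i\le n_{M,\varepsilon}+d\sum_i\min(1/M,\,y_i).$$

Finally, $\min(1/M,y_i)\le\sqrt{y_i/M}\le C_qM^{-1/2}(s_i/p\varepsilon)^q$. ∎

*Proof of Corollary 2.* Let $A^\pm_{M,\varepsilon}$ be the upper and lower limits of $\omega^{-\alpha}F^{\rm loc}_{M,\varepsilon}$. Put $A^\pm_\varepsilon=\sup_MA^\pm_{M,\varepsilon}$, which decreases to $A^\pm$ as $\varepsilon\to0$. Let $\Phi^\pm(p,L)$ be the upper and lower limits of $\omega^{-\alpha}F_{p,\kappa}$ along $\kappa=L\omega^2/p$.

For $L>4$, use Eq. 7 with $\varepsilon=4/L$. By (U), the error term is $O(M^{-1/2}\omega^\alpha)$ at fixed $p$ and $L$. Letting $\omega\to0$ and then $M\to\infty$ gives $\Phi^\pm(p,L)\le A^\pm_{4/L}$ for every $p$.

In the other direction, Eq. 6 gives

$$\Phi^\pm(p,L)\ge(1-dpM-L\varepsilon/\zeta)(1-\zeta)^{\alpha/2}A^\pm_{M,\varepsilon}$$

whenever the first factor is positive. At fixed $L$, let $p\to0$, $M\to\infty$, $\varepsilon\to0$ and $\zeta\to0$, in that order. We obtain

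$$A^\pm\le\liminf_{p\to0}\Phi^\pm\le\limsup_{p\to0}\Phi^\pm\le A^\pm_{4/L},$$

and Eq. 8 follows as $L\to\infty$.

For Eq. 9, choose $L$ with $A^+_{4/L}<A+\gamma$. The upper estimate uses only $p\kappa/\omega^2\ge L$. The lower estimate, with $WL$ in place of $L$, uses only $p\kappa/\omega^2\le WL$. Both are therefore uniform over the window, and the whole window tends to zero frequency as $\kappa\to0$. ∎

### The Phonon Edge

*Proof of Proposition 1.* Write $H_S=H+p\kappa+Z$ with $Z=\kappa(P_S-p)$, so that $\|Z\|\le\kappa$. Fix a small $\varepsilon\in(0,1)$. Let $\Pi$ project on the modes of $H$ with eigenvalue at most $\Lambda=\omega^2+2\kappa/\varepsilon$. Both $\kappa$ and $\Lambda$ are fixed multiples of $\omega^2$.

Bounding the off-diagonal blocks by Young's inequality gives

$$Z\succeq\Pi Z\Pi-\varepsilon\kappa\,\Pi-(2\kappa/\varepsilon)(1-\Pi).$$

Hence $N_S$ lies between the eigenvalue counts, at $\omega^2$ and at $\omega^2+\varepsilon\kappa$, of $H_S$ compressed to the range of $\Pi$.

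Since $\Pi\preceq2\Lambda(H+\Lambda)^{-1}$, we have $\|\Pi_{ii}\|\le2s_i(\sqrt\Lambda)$. Split the particles according to whether this softness exceeds a level $\tau>0$. Then

$$\mathbb E\operatorname{tr}(\Pi Z\Pi)^2=\kappa^2p(1-p)\sum_i\operatorname{tr}\big[(\Pi_{ii})^2\big]\le\kappa^2\Big[2\tau\operatorname{tr}\Pi+d\,\tau^{-q}\sum_is_i(\sqrt\Lambda)^q\Big].$$

Per particle, the averaged bracket is $O(\tau\omega^d+\tau^{-q}\omega^\alpha)$. This is $o(\omega^d)$ if $\tau\to0$ slowly enough. So $\Pi Z\Pi$ has $o(\omega^d)$ eigenvalues per particle of modulus above $\varepsilon\kappa$. By min–max,

$$F_0\big(\sqrt{\omega^2-p\kappa-\varepsilon\kappa}\big)-o(\omega^d)\le F_{p,\kappa}(\omega)\le F_0\big(\sqrt{\omega^2-p\kappa+2\varepsilon\kappa}\big)+o(\omega^d).$$

Let $\omega\to0$ and then $\varepsilon\to0$. ∎

### Vibrational Modes of the Model Solid

*Proof of Proposition 2.* The Legendre transform of Eq. 11 is

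$$u\cdot Hu=\min\Big\{\varphi\cdot H_0\varphi+\sum_a\lambda_ac_a^2\ :\ u=\varphi+\sum_ac_a\psi_a\Big\}. \tag{14}$$

The minimizer is linear in $u$. By Eq. 12, it obeys $|\varphi(i)|^2\le\chi_0\,u\cdot Hu$ at every site.

*Conditions (U) and (L).* Inside ball $a$,

$$s_i\le\omega^2\chi_0+\min\{1,\ \omega^2|\psi_a(i)|^2/\lambda_a\},$$

and outside the balls $s_i\le\omega^2\chi_0$. Put $z=\omega^2/\lambda_a$. The cubes of the second term sum over the ball to $O(\min\{z^3,z^{3/4}\})$. There are $O(2^{5j/2}N\omega^5)$ balls with $\lambda_a\asymp2^j\omega^2$. The resulting sum over $j\in\mathbb Z$ converges, so $m_3=O(\omega^5)$.

If $\lambda_a\le\omega^2$, Eqs. 12 and 14 give $s_i\ge|\psi_a(i)|^2/2$. This is bounded below at the center of the ball, which proves (L).

*The amplitude.* The $\psi_a$ with $\lambda_a\le\omega^2$ are orthonormal. By Eq. 14, $u\cdot Hu\le\omega^2|u|^2$ on their span. Each has weight $O(1/r)$ beyond radius $r$. They therefore satisfy Eq. 4 with $\varepsilon=O(M^{-1/3})$, and $A^-\ge A$.

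Conversely, let $V$ be the span of any family satisfying Eq. 4, with dimension $n$. Let $V'\subset V$ be the subspace on which $c_a=0$ for all $\lambda_a\le(1+\zeta)\omega^2$. Its dimension satisfies

$$n'\ge n-3NA(1+\zeta)^{5/2}\omega^5 .$$

For a unit vector in $V'$, Eq. 14 gives $|\sum_ac_a\psi_a|^2\le1/(1+\zeta)$. Over an orthonormal basis of $V'$, the fields $\varphi$ have total weight at most $3\chi_0\omega^2|T|$ on $T$. Write

$$u=P_{T^c}u+P_T\varphi+P_T\sum_ac_a\psi_a .$$

The triangle inequality in the Hilbert–Schmidt norm gives

$$\sqrt{n'}\le\sqrt{\varepsilon n}+\sqrt{3\chi_0\omega^2Mn}+\sqrt{n'/(1+\zeta)} .$$

Thus $n'\le C_\zeta(\varepsilon+\chi_0M\omega^2)\,n$. Taking the limits in Eq. 5 gives $A^+\le(1+\zeta)^{5/2}A$, and $\zeta>0$ is arbitrary.

*Frozen particles.* Write $S=S_1\cup S_2$, where $S_1$ and $S_2$ are independent with density $1-\sqrt{1-p}$. Let $H'$ be $H$ with $S_1$ frozen. Let $r_a$ be the distance from the center of ball $a$ to the nearest site of $S_1$ in that ball, with $r_a=R_a$ if there is none. Then $\Pr(r_a\ge r)\le Ce^{-cr^3}$, uniformly in $a$ and $N$.

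Suppose that $u$ vanishes on $S_1$ and $u\cdot Hu\le1$. At a frozen site $j$ of ball $a$ we have $c_a\psi_a(j)=-\varphi(j)$, so

$$c_a^2\le C(1+r_a)^4 .$$

If the ball has no frozen site, the same bound follows from $c_a^2\le1/\lambda_a=R_a^3$.

By Eq. 12, the local compliance of $H'$ is at most $C(1+r_a)^4$ in ball $a$, and at most $\chi_0$ outside the balls. All its moments are therefore bounded, and $H'$ has $m_q=O(\omega^{2q})$ for every $q$. Equation 3, applied to $H'$ and $S_2$, gives $F_{p,\infty}=O(\omega^{2q})$. ∎
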